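\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\aut}{\textnormal{Aut}}
\newcommand{\sym}{\textnormal{Sym}}
\newcommand{\alt}{\textnormal{Alt}}
\newcommand{\sys}{\textnormal{sys}}
\newcommand{\per}{\textnormal{per}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Systolic growth and automorphism groups of full shifts]{Systolic growth and embeddings between automorphism groups of full shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finitely generated group $G$ and a finite alphabet $A$, the group $\aut(A^{G})$ consists of the reversible cellular automata on $G$. We determine how hard it can be to detect an element of such a group in a finite quotient: when $|A|$ is sufficiently divisible, the largest residual finiteness growth of a finitely generated subgroup of $\aut(A^{G})$ is doubly exponential in the systolic growth of $G$. It follows that $\aut(A^{G})$ can embed in $\aut(B^{H})$ only if the systolic growth of $G$ is dominated by that of $H$. As an application we find continuum many groups of exponential growth whose groups of cellular automata do not embed in one another.
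\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a finitely generated group and $A$ a finite set. An automorphism of the full shift $A^{G}$, also called a reversible cellular automaton, is a homeomorphism of $A^{G}$ which commutes with the shift action of $G$. These maps form a countable group $\aut(A^{G})$.

Already for $G=\Z$ this group has a very large supply of subgroups. It is residually finite, it contains free groups and all finite groups \cite{BLR}, and it contains a copy of $\aut(B^{\Z})$ for every alphabet $B$, provided $|A| \ge 2$ \cite{KR}. It is correspondingly hard to show that one such group does not embed in another. Hochman asked whether an embedding can lower the dimension (see \cite{Hochman,Salo}), and Barbieri, Carrasco-Vargas and Rivera-Burgos asked whether the cellular automata on a free group embed in those on $\Z$ \cite[Question 7.6]{BCR}. For full shifts, both questions were answered by Salo.

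\begin{theorem*}[\cite{Salo}]
Let $A,B$ be alphabets with at least two letters and let $d \ge 1$. Suppose that $G=\Z^{D}$ with $D>d$, or that $G$ is finitely generated and has growth $\Omega(e^{n^{\beta}})$ for some $\beta>0$. Then some finitely generated subgroup of $\aut(A^{G})$ does not embed in $\aut(B^{\Z^{d}})$.
\end{theorem*}

The proof produces short words lying in enormous finite simple groups, and compares the size of these groups with the number of periodic points of the target. A comparison of this kind was used in \cite{Schmieding} to recover entropy from stabilized automorphism groups. The lower bounds in \cite{Salo} are strong enough when the target is $\Z^{d}$, but for general $G$ they do not match the upper bounds. As is pointed out in \cite[Sec. 10]{Salo}, they do not immediately give non-embeddability results among groups $G$ of at least stretched exponential growth. It is also left open there how large the simple groups can be. Even for virtually nilpotent $G$, it is only suggested that their order can reach roughly the factorial of the exponential of the growth of $G$.

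We obtain matching bounds for every finitely generated group. Write $B_{G}(n)$ for the ball of radius $n$ and $\gamma_{G}(n)$ for its cardinality. The \emph{systolic growth} of $G$, introduced by Gromov \cite{Gromov}, is
$$\sys_{G}(n)=\inf\{[G:K] \mid K \le G,\ K \cap B_{G}(n)=\{e\}\}.$$
It is finite for all $n$ exactly when $G$ is residually finite, and $\gamma_{G}(n) \le \sys_{G}(2n)$. Our main construction is the following.

\begin{theorem}\label{thm:main}
Let $G$ be an infinite group with a finite symmetric generating set $S$. There is an integer $q$, depending only on $|S|$, with the following property. Whenever $q$ divides $|A|$, there are a finitely generated subgroup $\Gamma \le \aut(A^{G})$, a constant $C$, and non-trivial elements $\kappa_{n} \in \Gamma$ of word length at most $Cn$, such that for all $n \ge 1$:
\begin{enumerate}
\item $\kappa_{n}$ lies in a subgroup of $\Gamma$ isomorphic to $\alt(4^{\gamma_{G}(n)+1})$.
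\item If $\kappa_{n}$ survives in a finite quotient $F$ of $\Gamma$, then $F$ contains a copy of $\alt(4^{N+1})$ for some integer $N \ge \sys_{G}(2n)$.
\end{enumerate}
\end{theorem}

We call an alphabet \emph{$G$-admissible} if its size is a multiple of this $q$. Part (1) gives the factorial of the exponential of the growth for all $G$, with words of linear length.

Part (2) is optimal. For a finitely generated group $\Delta$, let $D_{\Delta}(n)$ be the least number such that each non-trivial element of length at most $n$ survives in a quotient of order at most $D_{\Delta}(n)$. This is the residual finiteness growth of Bou-Rabee \cite{BouRabee}.

\begin{theorem}\label{thm:growth}
Let $G$ be an infinite finitely generated group and $A$ a $G$-admissible alphabet. For every finitely generated $\Delta \le \aut(A^{G})$ there is $C$ with
$$D_{\Delta}(n) \le \left(|A|^{\sys_{G}(Cn)}\right)! \qquad (n \ge 1),$$
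and for some finitely generated $\Gamma \le \aut(A^{G})$ there is $C$ with
$$D_{\Gamma}(Cn) \ge \left(4^{\sys_{G}(n)}\right)! \qquad (n \ge 1).$$
\end{theorem}

The first inequality is the usual periodic point estimate, and the content is in the second. Together they make systolic growth monotone under embeddings. Write $f \preceq g$ if there is $C$ with $f(n) \le Cg(Cn)$ for all $n \ge 1$.

\begin{theorem}\label{thm:embedding}
Let $G$ be an infinite finitely generated group and $A$ a $G$-admissible alphabet. Let $H$ be a finitely generated group and $B$ any alphabet. If every finitely generated subgroup of $\aut(A^{G})$ embeds in $\aut(B^{H})$, then
$$\sys_{G} \preceq \sys_{H}.$$
\end{theorem}

Here no assumption is made on the growth of either group. In particular, the theorem separates many groups of exponential growth.

\begin{corollary}\label{cor:antichain}
There are an alphabet $A$ and a family $(G_{\xi})$ of continuum many two-generated, amenable, residually finite groups of exponential growth such that, for every alphabet $B$:
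\begin{enumerate}
\item $\aut(A^{G_{\xi}})$ does not embed in $\aut(B^{G_{\eta}})$ when $\xi \ne \eta$.
\item $\aut(A^{G_{\xi}})$ does not embed in $\aut(B^{H})$ for any finitely generated linear group $H$, in particular for any free or surface group.
\end{enumerate}
\end{corollary}

One could prevent an embedding cheaply by making $G$ itself very hard to approximate by finite groups. These examples are not of that kind: a non-trivial element of length $n$ in $G_{\xi}$ acts non-trivially on a $G_{\xi}$-set with $O(n)$ points.

The results have two limitations. The source alphabet has to be admissible, and we do not prove them for, say, two letters. Also, they do not separate two groups with the same systolic growth, such as a free group and the lamplighter group. By Theorem \ref{thm:growth}, residual finiteness growth cannot do so.

The difficulty in Theorem \ref{thm:main} is that a word of length $O(n)$ has to exclude every period in $B_{G}(2n)$. There may be exponentially many of these, and we have no control over the word problem of $G$. We therefore do not examine the periods one at a time. We ask the configuration to display a rooted tree of depth at most $n$, and we count its vertices. If there are exactly $\gamma_{G}(n)$ of them, then the tree fills the ball, and no other root can be close. The number $\gamma_{G}(n)$ has $O(n)$ bits, so it can be written into the word.

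Section \ref{sec:background} fixes notation and records the periodic point estimate. The counting is done in Section \ref{sec:markers}. In Section \ref{sec:gates} we build $\Gamma$, study its finite quotients, and prove Theorem \ref{thm:main}. The remaining results are proved in Section \ref{sec:distinguishing}.

\section{Definitions and background}\label{sec:background}
Throughout, $G$ is an infinite group with a finite symmetric generating set $S$ not containing $e$; thus $|S| \ge 2$. We abbreviate $B_{G}(n)$ and $\gamma_{G}(n)$ to $B(n)$ and $\gamma(n)$. Note that $B(n) \cap gB(n) \ne \emptyset$ if and only if $g \in B(2n)$. Implied constants may depend on $G$ and $S$, but never on $n$.

The shift action on $A^{G}$ is $(gx)_{h}=x_{g^{-1}h}$. A \emph{subshift} is a closed invariant set $Y \subset A^{G}$, and $\aut(Y)$ is its group of shift-commuting homeomorphisms. Every $\phi \in \aut(Y)$ has a \emph{radius} $r$, meaning that $\phi(y)_{h}$ depends only on $y|_{hB(r)}$. When the alphabet is a Cartesian product, the coordinates of a point are called its \emph{tracks}. For $E \subset A$ we put $[E]=\{x \mid x_{e} \in E\}$.

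For a subshift $Y$ over a finitely generated group $H$, let $\per_{Y}(n)$ be the least $s$ such that every point of $Y$ agrees on $B_{H}(n)$ with a point of $Y$ whose shift orbit has at most $s$ elements. If there is no such $s$, put $\per_{Y}(n)=\infty$. When $K \cap B_{H}(2n)=\{e\}$, the ball $B_{H}(n)$ injects into $K \backslash H$, so every pattern on it extends to a $K$-fixed point of the full shift. Hence
\begin{equation}\label{eqn:persys}
\per_{B^{H}}(n) \le \sys_{H}(2n).
\end{equation}

The next lemma is the quantitative form, used in \cite{Salo}, of the residual finiteness argument in \cite{BLR}.

\begin{lemma}\label{lemma:periodic}
Let $Y \subset B^{H}$ be a subshift and let $\Delta \le \aut(Y)$ be generated by a finite symmetric set of automorphisms of radius $r$. Suppose $\per_{Y}(rn)<\infty$. Then each non-trivial $\phi \in \Delta$ of length at most $n$ acts non-trivially on a $\Delta$-set with at most $|B|^{\per_{Y}(rn)}$ elements.
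\end{lemma}
\begin{proof}
There is $y \in Y$ with $\phi(y)_{e} \ne y_{e}$, and this condition depends only on $y|_{B_{H}(rn)}$. So we may assume that the stabilizer $K$ of $y$ has index at most $\per_{Y}(rn)$. The $K$-fixed points of $Y$ form the required $\Delta$-set.
\end{proof}

We also need two facts on permutations. Maps are composed from right to left, and $[a,b]=aba^{-1}b^{-1}$. The second fact is of a type familiar from work on reversible gates; compare \cite{BKS}.

\begin{lemma}\label{lemma:overlap}
If the supports of two permutations $a,b$ meet in exactly one point $p$, then $[a,b]$ is a $3$-cycle on $\{p,a(p),b(p)\}$.
\end{lemma}
\begin{proof}
On the support of $b$, the map $a$ agrees with the transposition $\tau=(p \ a(p))$. Hence $aba^{-1}=\tau b\tau$, and $[a,b]=\tau \cdot b\tau b^{-1}=(p \ a(p))(b(p) \ a(p))$.
\end{proof}

\begin{lemma}\label{lemma:generation}
Let $I,J_{1},J_{2}$ be finite sets with $|I| \ge 3$ and $|J_{1}|,|J_{2}| \ge 2$. Acting on $I \times J_{1} \times J_{2}$, the groups $\alt(I \times J_{1})$ and $\alt(I \times J_{2})$ generate $\alt(I \times J_{1} \times J_{2})$.
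\end{lemma}
\begin{proof}
Both groups consist of even permutations. Take distinct $i,i',i'' \in I$ and arbitrary $j_{1},j_{1}' \in J_{1}$ and $j_{2},j_{2}' \in J_{2}$. Let $a$ be a $3$-cycle of $I \times J_{1}$ which sends $(i,j_{1})$ to $(i',j_{1}')$ and whose third point has first coordinate $i'$. Let $b$ be a $3$-cycle of $I \times J_{2}$ which sends $(i,j_{2})$ to $(i'',j_{2}')$ and whose third point has first coordinate $i''$. In the triple product, their supports meet only in $(i,j_{1},j_{2})$. So $[a,b]$ is a $3$-cycle on
$$\{(i,j_{1},j_{2}),\ (i',j_{1}',j_{2}),\ (i'',j_{1},j_{2}')\}.$$
These triples form a connected hypergraph on $I \times J_{1} \times J_{2}$, and $3$-cycles whose supports form a connected hypergraph generate the alternating group.
\end{proof}

\section{Markers of linear cost}\label{sec:markers}
\begin{definition}
An \emph{$n$-marker} in a full shift over $G$ is a non-empty clopen set $U$ such that $U \cap gU=\emptyset$ for all $g \in B(2n) \setminus \{e\}$.
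\end{definition}

Markers are easy to find. What we need is a marker that can be recognized after applying a few short words from one fixed group.

\begin{definition}
Let $\Lambda \le \aut(\Sigma^{G})$ have a fixed finite generating set. An \emph{observation of cost at most $L$} is a set $\lambda^{-1}[E]$, where $E \subset \Sigma$ and $\lambda \in \Lambda$ has length at most $L$.
\end{definition}

\begin{theorem}\label{thm:marker}
There are an alphabet $\Sigma$, whose size depends only on $|S|$, and a finitely generated group $\Lambda \le \aut(\Sigma^{G})$ such that for every $n \ge 1$, some $n$-marker is a Boolean combination of seven observations of cost $O(n)$.
\end{theorem}

The closest earlier result is Salo's ripple catching \cite{Salo}, which uses parallelism to check local conditions throughout a large cone. The additional point here is to count the vertices of an arbitrary tree exactly.

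\subsection{Notation and preliminaries}
A \emph{dart} is an element of $G \times S$. Fix $s_{0} \in S$ and put $d_{0}=(e,s_{0})$. A \emph{dart track} is a track with alphabet $\F_{2}^{S}$, regarded as a function from darts to $\F_{2}$.

A \emph{pointer track} $p$ has alphabet $S \cup \{e\}$. The \emph{parent} of $v \in G$ is $vp_{v}$, and $v$ is a \emph{root} if $p_{v}=e$. Thus a root is its own parent. For a root $v$, let $T_{p}(v)$ be the set of vertices with $v$ as an iterated parent. It contains no other root, and distinct roots give disjoint sets.

Call a dart $(v,s)$ \emph{marked} if $p_{v}=s$ or $p_{vs}=s^{-1}$. Let $\theta_{p}$ be the involution which sends each marked dart $(v,s)$ to $(vs,s^{-1})$ and fixes the other darts. Fix a cyclic permutation $s \mapsto s^{+}$ of $S$ with a single orbit, and let $z_{p}$ be $\theta_{p}$ followed by $(v,s) \mapsto (v,s^{+})$. This is the usual walk around a planar tree. Both $z_{p}$ and its inverse are determined locally by $p$.

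\begin{lemma}\label{lemma:contour}
If $v$ is a root, then $T_{p}(v) \times S$ is invariant under $z_{p}^{\pm 1}$. If $T_{p}(v)$ is finite, then $T_{p}(v) \times S$ is a single cycle of $z_{p}$.
\end{lemma}
\begin{proof}
A marked dart joins a vertex to its parent or to a child, which gives the invariance. On $T_{p}(v) \times S$, the map $(w,s) \mapsto (w,s^{+})$ has one cycle for each vertex, and $\theta_{p}$ is a product of disjoint transpositions, one for each edge of a tree on these vertices. Multiply by these transpositions one at a time. Since a tree has no circuits, each of them merges two distinct cycles.
\end{proof}

The next lemma lets reversible automata evaluate high powers of an operator which need not be invertible. It uses the standard second-order construction (see \cite{TM}).

\begin{lemma}\label{lemma:power}
Let $u,u'$ be dart tracks. Let $N$ be a local $\F_{2}$-linear operator on functions of darts, and $\varphi$ a function of darts, both determined locally by the tracks other than $u,u'$. Consider the automorphisms
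$$F_{N} \colon (u,u') \mapsto (Nu+u',u), \qquad A_{\varphi} \colon (u,u') \mapsto (u+\varphi,u'),$$
which leave the other tracks unchanged. If $L=2^{k}-1$, then for every point $x$ the $u'$-tracks of $F_{N}^{L+1}(x)$ and $F_{N}^{L+1}A_{\varphi}(x)$ differ by $N^{L}\varphi$.
\end{lemma}
\begin{proof}
Define $f_{j} \in \F_{2}[t]$ by $f_{0}=0$, $f_{1}=1$ and $f_{j+1}=tf_{j}+f_{j-1}$. Then
$$\begin{pmatrix} t & 1 \\ 1 & 0 \end{pmatrix}^{j}=\begin{pmatrix} f_{j+1} & f_{j} \\ f_{j} & f_{j-1} \end{pmatrix}.$$
So the difference in question is $f_{L+1}(N)\varphi$. Squaring the matrix gives $f_{2j}=f_{j}(f_{j+1}+f_{j-1})=tf_{j}^{2}$, and hence $f_{2^{k}}=t^{2^{k}-1}$.
\end{proof}

\subsection{Counting the vertices of a tree}
We first allow $O(n)$ observations, provided they are made along a single word.

\begin{definition}
Let $\Lambda_{0} \le \aut(\Sigma_{0}^{G})$ have a fixed finite symmetric generating set containing the identity. A \emph{protocol of length $L$} is a sequence $(\lambda_{t},E_{t})_{t=1}^{L}$ of generators $\lambda_{t}$ and sets $E_{t} \subset \Sigma_{0}$. It \emph{accepts} $x$ if
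$$(\lambda_{t} \cdots \lambda_{1}x)_{e} \in E_{t} \quad \textnormal{for all } 1 \le t \le L.$$
\end{definition}

A step with $E_{t}=\Sigma_{0}$ checks nothing. Using such steps we can apply a word before running a protocol, and we can undo a protocol after running it. So a bounded number of protocols of length $O(n)$ combine into one protocol of length $O(n)$, which accepts exactly the points accepted by all of them.

\begin{proposition}\label{prop:protocol}
There are an alphabet $\Sigma_{0}$, whose size depends only on $|S|$, and a finitely generated $\Lambda_{0} \le \aut(\Sigma_{0}^{G})$ such that for each $n=2^{k}-1$, $k \ge 1$, the points accepted by some protocol of length $O(n)$ form an $n$-marker.
\end{proposition}
\begin{proof}
A point of $\Sigma_{0}^{G}$ consists of a pointer track $p$, four dart tracks $a,y,u,u'$, and two tracks $\omega,\omega'$ with alphabet $\F_{2}$. Write $z=z_{p}$. The pointer track determines two linear operators on functions of darts,
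$$Z\varphi=\varphi \circ z, \qquad (P\varphi)(v,s)=\varphi(vp_{v},s).$$
It also determines two such functions. Let $\rho(v,s)=1$ exactly when $v$ is a root. Let $\delta(v,s)=1$ exactly when $s=s_{0}$ and $v$ is a root which is the parent of some other vertex.

The group $\Lambda_{0}$ is generated by the following automorphisms, none of which changes $p$ or $a$:
\begin{itemize}
\item $y \mapsto y+\varphi$, for each $\varphi \in \{1,\delta,a,u'\}$;
\item $y \mapsto Zy$;
\item the maps $F_{P}$ and $A_{\rho}$ of Lemma \ref{lemma:power};
\item $W \colon (\omega,\omega') \mapsto (\omega'+\Theta(y,\omega),\omega)$, where $\Theta(y,\omega)_{v}=0$ if $y(v,s)=0$ and $\omega_{vs}=0$ for all $s \in S$, and $\Theta(y,\omega)_{v}=1$ otherwise.
\end{itemize}

\emph{Step 1: testing that $y$ vanishes on a ball.} Put $R=n+1$. Consider the protocol which applies $W$ a total of $2R+1$ times, and checks that $\omega_{e}=\omega'_{e}=0$ at the start and after each application. Call it the \emph{zero test}. It accepts if $y,\omega,\omega'$ vanish identically. We claim that whenever it accepts, $y$ vanishes on $B(R) \times S$.

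Let $\omega(-1)=\omega'$, $\omega(0)=\omega$ and $\omega(t+1)=\omega(t-1)+\Theta(y,\omega(t))$. Acceptance means $\omega(t)_{e}=0$ for $-1 \le t \le 2R+1$. If $\omega(t)_{v}$ vanishes at three consecutive times, then $\Theta$ vanishes at $v$ at the middle one. So $y(v,\cdot)=0$, and $\omega$ vanishes at all neighbors of $v$ at that time. By induction on $j \le R$, we get $\omega(t)_{v}=0$ for $v \in B(j)$ and $j-1 \le t \le 2R+1-j$. This interval contains $R-1,R,R+1$, and the claim follows.

\emph{Step 2: two kinds of short words.} Conjugate the generator $y \mapsto y+u'$ by $F_{P}^{n+1}$ and by $F_{P}^{n+1}A_{\rho}$, and multiply the results. By Lemma \ref{lemma:power}, this gives a word of length $O(n)$ which adds $P^{n}\rho$ to $y$ and changes nothing else.

Next, conjugating $y \mapsto y+a$ by the $i$th power of $y \mapsto Zy$ gives $y \mapsto y+Z^{i}a$. In a product of such conjugates with increasing $i$, the conjugating words telescope. So if $f \in \F_{2}[t]$ has degree at most $b$, then $y \mapsto y+f(Z)a$ has length $O(b)$. The same holds with $\delta$ in place of $a$.

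\emph{Step 3: a model point.} Put $M=|S|\gamma(n)$, and let $b$ be least with $2^{b}>M$. Then $b=O(n)$, and $b<M$ because $M \ge 6$. Let $\zeta$ generate the multiplicative group of $\F_{2^{b}}$, let $f=\sum_{i=0}^{b}c_{i}t^{i}$ be its minimal polynomial over $\F_{2}$, and put $a_{j}=\textnormal{Tr}(\zeta^{j}) \in \F_{2}$. We have
\begin{equation}\label{eqn:recurrence}
\sum_{i=0}^{b}c_{i}a_{j+i}=0 \quad \textnormal{for all } j.
\end{equation}
Since $1,\zeta,\ldots,\zeta^{b-1}$ is a basis and the trace form is non-degenerate, the word $a_{j} \cdots a_{j+b-1}$ determines $\zeta^{j}$, and so determines $j$ modulo $2^{b}-1$.

Define a point $x^{*}$ as follows. Each $v \in B(n) \setminus \{e\}$ points to a neighbor closer to $e$, and all other vertices are roots. By Lemma \ref{lemma:contour}, $B(n) \times S$ is a cycle of $z$ of length $M$. Put $a(z^{j}d_{0})=a_{j}$ for $0 \le j<M$, and let $a$ vanish on the other darts. Let $y,u,u',\omega,\omega'$ be zero.

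At $x^{*}$ we have $P^{n}\rho=1$, and $\delta$ is the indicator function of $d_{0}$. By \eqref{eqn:recurrence}, $f(Z)a$ is supported on the darts $z^{-i}d_{0}$ with $1 \le i \le b$. Hence there is a polynomial $g=\sum_{i=1}^{b}g_{i}t^{i}$ such that $f(Z)a=g(Z)\delta$ at $x^{*}$.

\emph{Step 4: the protocol.} We combine the following protocols, each started from the given point $x$.
\begin{enumerate}
\item[(a)] Check that $e$ is a root, and run the zero test.
\item[(b)] Add $1+P^{n}\rho$ to $y$, and run the zero test.
\item[(c)] Add $f(Z)a+g(Z)\delta$ to $y$, and run the zero test.
\item[(d)] Add $\delta$ to $y$ and check that $y(d_{0})=1$. Apply $Z$ to $y$ a total of $b$ times, checking each time that $y(d_{0})=0$.
\item[(e)] Add $a$ to $y$. Applying $Z$ to $y$ repeatedly, check that $(Z^{j}y)(d_{0})=a_{j}$ for $0 \le j<b$.
\item[(f)] Add $a$ to $y$. Applying $Z^{-1}$ to $y$ repeatedly, check that $(Z^{-i}y)(d_{0})=a_{M-i}$ for $1 \le i \le b$.
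\end{enumerate}
The total length is $O(n)$, and $x^{*}$ is accepted.

\emph{Step 5: every accepted point has $T_{p}(e)=B(n)$.} By (a), $e$ is a root and $y$ vanishes on $B(n+1) \times S$. By (b), $P^{n}\rho=1$ there. A vertex at depth exactly $n+1$ in the tree $T_{p}(e)$ would lie in $B(n+1)$, and its $n$th iterated parent would not be a root. So there is no such vertex, and $T_{p}(e) \subset B(n)$.

By Lemma \ref{lemma:contour}, the cycle of $z$ through $d_{0}$ has length $M'=|S||T_{p}(e)| \le M$. On this cycle $y$ vanishes, and $\delta$ can be non-zero only at $d_{0}$. So (d) gives $M'>b$. For $0 \le j<M'-b$, condition (c) now reads
$$\sum_{i=0}^{b}c_{i}\,a(z^{j+i}d_{0})=\sum_{i=1}^{b}g_{i}\,\delta(z^{j+i}d_{0})=0.$$
Together with (e) and \eqref{eqn:recurrence}, this yields $a(z^{j}d_{0})=a_{j}$ for $0 \le j<M'$. Then (f) says that $a_{M'-i}=a_{M-i}$ for $1 \le i \le b$, whence $M' \equiv M$ modulo $2^{b}-1$. As $0<M' \le M \le 2^{b}-1$, we conclude that $M'=M$. Thus $T_{p}(e)=B(n)$.

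Finally, suppose that $x$ and $h^{-1}x$ are both accepted, with $h \ne e$. Then $e$ and $h$ are distinct roots in $x$, so the sets $T_{p}(e)=B(n)$ and $T_{p}(h)=hB(n)$ are disjoint. Hence $h \notin B(2n)$. The accepted points form a non-empty clopen set, so they form an $n$-marker.
\end{proof}

\subsection{From protocols to seven observations}
To reduce the number of observations, we record the outcome of each check on a moving belt, and then inspect the belt with Lemma \ref{lemma:power}.

\begin{proposition}\label{prop:compress}
Let $\Lambda_{0} \le \aut(\Sigma_{0}^{G})$ be finitely generated. There are an alphabet $\Sigma_{1}$, whose size depends only on $|S|$, and a finitely generated group $\Lambda \le \aut(\Sigma_{0}^{G} \times \Sigma_{1}^{G})$ with the following property. If a protocol of length $L$ accepts a non-empty set $V$, then some non-empty subset of $V \times \Sigma_{1}^{G}$ is a Boolean combination of seven observations of cost $O(L)$.
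\end{proposition}
\begin{proof}
A point of $\Sigma_{1}^{G}$ consists of a pointer track $p$ and dart tracks $r,u,u'$. These are separate from any tracks of $\Sigma_{0}^{G}$. Write $z=z_{p}$ and $d_{j}=z^{j}d_{0}$ for $j \in \Z$. Let $\varepsilon(v,s)=1$ exactly when $v$ is a root and $s=s_{0}$. The group $\Lambda$ is generated by:
\begin{itemize}
\item the generators of $\Lambda_{0}$, acting on the first factor;
\item $r \mapsto r \circ z$;
\item for each $E \subset \Sigma_{0}$, the map $R_{E}$ which flips $r(v,s_{0})$ at every root $v$ where the $\Sigma_{0}$-symbol is not in $E$;
\item the maps $A_{1}$ and $F_{N}$ of Lemma \ref{lemma:power}, where $Nu=(\varphi u) \circ z$ and $\varphi$ is either $1+\varepsilon$ or $1+r$.
\end{itemize}
By padding the protocol $(\lambda_{t},E_{t})$, we may assume $L=2^{k}-1$. For the operators $N$ above,
$$(N^{L}1)(d_{0})=\prod_{j=1}^{L}\varphi(d_{j}).$$
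By Lemma \ref{lemma:power}, the value of this product is therefore decided by two observations of cost $O(L)$.

Let $\mu$ be the following word of length $O(L)$. For $t=1,\ldots,L$ in turn, apply $\lambda_{t}$, then $r \mapsto r \circ z$, then $R_{E_{t}}$. At the end apply $r \mapsto r \circ z^{-1}$ a total of $L$ times. Let $U$ be the set of points $x$ for which:
\begin{enumerate}
\item $e$ is a root;
\item $\varepsilon(d_{j})=0$ for $1 \le j \le L$;
\item $r(d_{j})=0$ for $1 \le j \le L$;
\item the point $\mu(x)$ satisfies (3).
\end{enumerate}
This is a Boolean combination of $1+2+2+2$ observations of cost $O(L)$.

Suppose (1) and (2) hold. By Lemma \ref{lemma:contour}, $d_{0}$ is the only dart in its $z$-orbit at which $\varepsilon=1$. So by (2), $d_{i} \ne d_{0}$ and $\varepsilon(d_{i})=0$ for $1 \le |i| \le L$. Let $1 \le j \le L$. When $R_{E_{t}}$ is applied, the bit of $r$ which started at $d_{j}$ is located at $d_{j-t}$. It can therefore be flipped only when $t=j$, and it is flipped then exactly if the $j$th check of the protocol fails. At the end of $\mu$ it is back at $d_{j}$. Consequently, given (1)--(3), condition (4) holds if and only if the protocol accepts the first coordinate of $x$. In particular $U \subset V \times \Sigma_{1}^{G}$.

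To see that $U$ is non-empty, take the first coordinate in $V$ and put $r=0$. Choose a geodesic of length $L$ starting at $e$, let each of its vertices other than $e$ point to its predecessor, and let all remaining vertices be roots. The cycle through $d_{0}$ has length $|S|(L+1)>L$, so (1)--(4) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:marker}]
Choose $n'=2^{k}-1$ with $n \le n' \le 2n$, and apply Proposition \ref{prop:compress} to the protocol given by Proposition \ref{prop:protocol} for $n'$. If $V$ is an $n'$-marker, then every non-empty clopen subset of $V \times \Sigma_{1}^{G}$ is an $n$-marker.
\end{proof}

\section{Controlled permutations and finite quotients}\label{sec:gates}
Let $\Sigma$ and $\Lambda$ be as in Theorem \ref{thm:marker}, and put $X=\Sigma^{G}$. Let $Q_{1},Q_{2}$ be sets with four elements, and let $\mathsf{A}=\alt(Q_{1} \times Q_{2})$, a non-abelian simple group. We work on the full shift
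$$X \times Q_{1}^{G} \times Q_{2}^{G},$$
whose alphabet has $q=16|\Sigma|$ letters. If $|A|$ is a multiple of $q$, we let all our automorphisms act trivially on one further track.

\subsection{The group $\Gamma$}
For a clopen set $U \subset X$ and $\pi \in \mathsf{A}$, define an automorphism $\pi_{U}$ as follows. It leaves $x \in X$ unchanged, and it applies $\pi$ to the $(Q_{1} \times Q_{2})$-symbol at each $h \in G$ for which $h^{-1}x \in U$. For $g \in G$ and $i=1,2$, let $\tau_{g}^{(i)}$ replace the $Q_{i}$-track $(c_{h})_{h}$ by $(c_{hg})_{h}$, and put $\tau_{g}=\tau_{g}^{(1)}\tau_{g}^{(2)}$. Let $\Lambda$ act through the first factor.

\begin{definition}
Let $\Gamma$ be the group generated by $\Lambda$, the maps $\tau_{s}^{(i)}$ for $s \in S$ and $i=1,2$, and the maps $\pi_{[E]}$ for $\pi \in \mathsf{A}$ and $E \subset \Sigma$.
\end{definition}

This group is finitely generated, and it contains every $\tau_{g}^{(i)}$. Directly from the definitions, for $\pi,\pi' \in \mathsf{A}$ and $\lambda \in \Lambda$,
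\begin{equation}\label{eqn:rules}
\begin{gathered}
\lambda^{-1}\pi_{U}\lambda=\pi_{\lambda^{-1}U}, \qquad \tau_{g}^{-1}\pi_{U}\tau_{g}=\pi_{g^{-1}U},\\
\pi_{X \setminus U}=\pi_{X}\pi_{U}^{-1}, \qquad [\pi_{U},\pi'_{V}]=[\pi,\pi']_{U \cap V}.
\end{gathered}
\end{equation}
The last rule is Barrington's way of forming a conjunction \cite{Barrington}.

\begin{lemma}\label{lemma:length}
For every clopen $U \subset X$ and every $\pi \in \mathsf{A}$, we have $\pi_{U} \in \Gamma$. If $U$ is a Boolean combination of seven observations of cost at most $L$, where $L \ge 1$, then $\pi_{U}$ has length $O(L)$.
\end{lemma}
\begin{proof}
The group $\mathsf{A}$ is finite and perfect, so each of its elements is a product of boundedly many commutators. By \eqref{eqn:rules}, the sets $U$ with $\pi_{U} \in \Gamma$ for all $\pi$ form a shift-invariant Boolean algebra. It contains the sets $[E]$, and hence all clopen sets. For an observation of cost at most $L$, the first rule gives length at most $2L+1$. Each Boolean operation multiplies the bound by at most a constant, and boundedly many operations are needed.
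\end{proof}

\begin{lemma}\label{lemma:alternating}
Let $V \subset X$ be a non-empty clopen set. Suppose that $g_{1}=e,g_{2},\ldots,g_{N} \in G$ are such that the sets $g_{i}^{-1}V$ are pairwise disjoint. Then $\Gamma$ has a subgroup isomorphic to $\alt(4^{N+1})$ which contains $\pi_{V}$ for all $\pi \in \mathsf{A}$.
\end{lemma}
\begin{proof}
Given $x \in X$ and $h$ with $h^{-1}x \in V$, consider the $Q_{1}$-cell at $h$ together with the $Q_{2}$-cells at $hg_{1},\ldots,hg_{N}$. These cells are distinct, and the collections belonging to different $h$ are disjoint. Indeed, if $hg_{i}=h'g_{j}$, then $(hg_{i})^{-1}x$ lies in $g_{i}^{-1}V \cap g_{j}^{-1}V$, so $i=j$ and $h=h'$. Applying one permutation to all these collections at once therefore defines an injective homomorphism from $\alt(Q_{1} \times Q_{2}^{N})$ to the automorphism group of the full shift.

If $\pi \in \mathsf{A}$ acts on $Q_{1}$ and the $i$th copy of $Q_{2}$, its image is $(\tau_{g_{i}}^{(2)})^{-1}\pi_{V}\tau_{g_{i}}^{(2)}$. This lies in $\Gamma$, and for $i=1$ it is $\pi_{V}$. By Lemma \ref{lemma:generation} and induction, these permutations generate $\alt(Q_{1} \times Q_{2}^{N})$.
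\end{proof}

\subsection{Finite quotients come with periodic points}
The finite quotients of $\Gamma$ are not assumed to arise from periodic points. Nevertheless, each of them singles out finitely many such points.

\begin{proposition}\label{prop:quotient}
Let $\psi \colon \Gamma \to F$ be a homomorphism to a finite group. Suppose $\psi(\pi_{U}) \ne e$ for some clopen $U \subset X$ and some $\pi \in \mathsf{A}$. Then $U$ contains a point with finite shift orbit. Moreover, this point can be chosen so that, if its orbit has $N$ elements, $F$ contains a copy of $\alt(4^{N+1})$.
\end{proposition}
\begin{proof}
For a clopen set $V$, the map $\pi \mapsto \psi(\pi_{V})$ is a homomorphism on the simple group $\mathsf{A}$, so it is trivial or injective. Call $V$ \emph{null} in the first case. By \eqref{eqn:rules}, translates of null sets are null, and so are their clopen subsets, since $\mathsf{A}$ is perfect. Disjoint unions of two null sets are null, and hence so are all finite unions.

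Let $X_{\psi}$ be the set of points having no null neighborhood. It is shift-invariant. By compactness, every clopen set which is not null meets $X_{\psi}$. If $V_{1},\ldots,V_{k}$ are disjoint and not null, they give $k$ commuting copies of $\mathsf{A}$ in $F$. Since $\mathsf{A}$ has trivial center, these generate a copy of $\mathsf{A}^{k}$, so $k$ is bounded in terms of $|F|$. Thus $X_{\psi}$ is finite.

Choose $x \in U \cap X_{\psi}$. Its orbit lies in $X_{\psi}$, and we list it without repetition as $g_{1}^{-1}x,\ldots,g_{N}^{-1}x$, with $g_{1}=e$. Choose a clopen neighborhood $V$ of $x$ for which the sets $g_{i}^{-1}V$ are pairwise disjoint. Since $V$ is not null, $\psi$ is non-trivial on the subgroup given by Lemma \ref{lemma:alternating}. That subgroup is simple, so it embeds in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U_{n}$ be the $n$-marker of Theorem \ref{thm:marker}. Fix a non-trivial $\pi \in \mathsf{A}$ and put $\kappa_{n}=\pi_{U_{n}}$. This element is non-trivial because $U_{n}$ is non-empty, and it has length $O(n)$ by Lemma \ref{lemma:length}.

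The sets $g^{-1}U_{n}$ with $g \in B(n)$ are pairwise disjoint, so (1) follows from Lemma \ref{lemma:alternating}. The stabilizer of any point of $U_{n}$ meets $B(2n)$ only in $e$. So the orbit of such a point has at least $\sys_{G}(2n)$ elements, and (2) follows from Proposition \ref{prop:quotient}.
\end{proof}

\section{Distinguishing automorphism groups}\label{sec:distinguishing}
\subsection{Comparing the two bounds}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
If the generators of $\Delta$ and their inverses have radius $r \ge 1$, then Lemma \ref{lemma:periodic} and \eqref{eqn:persys} give the first inequality with $C=2r$. For the second, take $\Gamma$ from Theorem \ref{thm:main}. A finite quotient in which $\kappa_{n}$ survives has order at least $\frac{1}{2}(4^{N+1})! \ge (4^{N})!$ for some $N \ge \sys_{G}(n)$.
\end{proof}

By \eqref{eqn:persys}, Theorem \ref{thm:embedding} is the case $Y=B^{H}$ of the following.

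\begin{theorem}\label{thm:subshift}
Let $\Gamma \le \aut(A^{G})$ be the group of Theorem \ref{thm:main}, and let $Y \subset B^{H}$ be a subshift over a finitely generated group $H$. If $\Gamma$ embeds in $\aut(Y)$, then $\sys_{G} \preceq \per_{Y}$.
\end{theorem}
\begin{proof}
Regard $\Gamma$ as a subgroup of $\aut(Y)$, and let $r$ be a radius for its generators and their inverses. Fix $n$ with $\per_{Y}(rCn)<\infty$; for other $n$ there is nothing to prove. By Lemma \ref{lemma:periodic}, $\kappa_{n}$ acts non-trivially on a $\Gamma$-set $\Omega$ with $|\Omega| \le |B|^{\per_{Y}(rCn)}$. By Theorem \ref{thm:main}, $\sym(\Omega)$ contains $\alt(4^{N+1})$ for some $N \ge \sys_{G}(2n)$. Comparing orders gives $|\Omega| \ge 4^{N+1}$. Therefore
$$\sys_{G}(2n) \le \log_{4}|B| \cdot \per_{Y}(rCn). \qedhere$$
\end{proof}

\subsection{Groups of exponential growth}
We apply Theorem \ref{thm:embedding} to groups of B. H. Neumann \cite{Neumann}. Variants of them were used to produce large residual finiteness growth in \cite{BS}.

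Let $\mathcal{M}$ be a set of primes, all at least $11$, which meets $(2^{j},2^{j+1})$ for every $j \ge 4$. Let
$$G_{\mathcal{M}}=\langle \alpha,\beta \rangle \le \prod_{m \in \mathcal{M}}\alt(\Z/m\Z),$$
where in each coordinate $\alpha$ is the map $i \mapsto i+1$ and $\beta=(1\ 2\ 3)$. Put
$$\beta_{j}=\alpha^{j}\beta\alpha^{-j}, \qquad s_{\mathcal{M}}(n)=\sum_{m \in \mathcal{M},\ m \le n}m.$$
In each coordinate $\beta_{j}=(j+1\ \ j+2\ \ j+3)$. Finitely many $\beta_{j}$ satisfy the same relations in all large coordinates, so they generate a finite group. Thus $G_{\mathcal{M}}$ is (locally finite)-by-cyclic, and hence amenable. It is residually finite by construction. It has exponential growth, because the $2^{n}$ products of subsets of $\{\beta_{3j} \mid 0 \le j<n\}$ are distinct and have length $O(n)$.

\begin{proposition}\label{prop:neumann}
There is an absolute constant $C$ such that, for all $n \ge 1$,
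$$\log_{2}\sys_{G_{\mathcal{M}}}(n) \le s_{\mathcal{M}}(32n)\log_{2}(32n), \qquad \log_{2}\sys_{G_{\mathcal{M}}}(Cn) \ge \tfrac{1}{4}s_{\mathcal{M}}(n).$$
\end{proposition}
\begin{proof}
An element of length at most $n$ can be written $f\alpha^{k}$, where $|k| \le n$ and $f$ is a product of elements $\beta_{j}^{\pm 1}$ with $|j| \le n$. Read as a permutation of $\Z$, the word $f$ is supported in an interval of $2n+3$ points. So in a coordinate $m>2n+3$, the element is trivial if and only if $k=0$ and $f$ is trivial on $\Z$. This condition does not depend on $m$, and $\mathcal{M}$ meets $(2n+3,32n]$. Hence a non-trivial element of length at most $n$ is non-trivial in some coordinate $m \le 32n$. The kernel of the projection to these coordinates has index at most $\prod_{m}m!$, which gives the upper bound.

For the lower bound, we first show that for $m \in \mathcal{M}$, every $3$-cycle in the single factor $\alt(\Z/m\Z)$ belongs to $G_{\mathcal{M}}$ and has length $O(m)$. The commutator $[\beta,\beta_{j}]$ is trivial in a coordinate $m'$ unless $j \equiv \pm 1,\pm 2$ modulo $m'$. Put
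$$c_{1}=[\beta,\beta_{m+2}], \qquad c_{2}=[\beta,\beta_{2m+2}].$$
Suppose both are non-trivial in the coordinate $m'$. Then $m+2 \equiv i$ and $2m+2 \equiv i'$ modulo $m'$, for some $i,i' \in \{\pm 1,\pm 2\}$. So $m'$ divides $2i-i'-2$. This number has absolute value at most $8$, so it is zero. That forces $i=2$, and hence $m'=m$.

In the coordinate $m$, Lemma \ref{lemma:overlap} shows that $c_{1}$ and $c_{2}$ are $3$-cycles on $\{1,3,4\}$. By the same lemma, $c=[c_{1},\alpha^{3}c_{2}\alpha^{-3}]$ is a $3$-cycle in the coordinate $m$, and it is trivial in all others. It has length $O(m)$.

In the coordinate $m$, the element $\beta^{-1}\alpha$ fixes $1$ and $2$ and permutes the other points cyclically. Conjugating $\beta$ by its powers, we realize each $(1\ 2\ k)$ in this coordinate by a word of length $O(m)$. Any two $3$-cycles are conjugate by an even permutation moving at most eight points, and this is a product of boundedly many of the $(1\ 2\ k)^{\pm 1}$. Conjugating $c$ accordingly proves the claim.

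It follows that $G_{\mathcal{M}}$ contains $P=\prod_{m \in \mathcal{M},\, m \le n}\alt(\Z/m\Z)$. This group acts on the disjoint union $\Omega$ of the sets $\Z/m\Z$, which has $s_{\mathcal{M}}(n)$ points, and all its $3$-cycles have length at most $Cn$. Let $K \le G_{\mathcal{M}}$ meet the ball of radius $Cn$ trivially. Then $K'=K \cap P$ contains no $3$-cycle.

We now use Bochert's argument \cite{Bochert}. Let $\Omega_{0} \subset \Omega$ be a set of least size whose pointwise stabilizer in $K'$ is trivial. Suppose $|\Omega_{0}|>|\Omega|/2$. Then by minimality, some non-trivial $g \in K'$ fixes $\Omega \setminus \Omega_{0}$ pointwise. Let $p$ be a point moved by $g$. Again by minimality, some non-trivial $h \in K'$ fixes $\Omega_{0} \setminus \{p\}$ pointwise, and $h$ must move $p$. By Lemma \ref{lemma:overlap}, $[g,h]$ is a $3$-cycle, a contradiction.

So $|\Omega_{0}| \le |\Omega|/2$. The pointwise stabilizer of $\Omega_{0}$ in $P$ meets $K'$ trivially. It is a product of at most $|\Omega|/11$ alternating groups whose degrees sum to at least $|\Omega|/2$. Since $|\alt(k)| \ge 2^{k-2}$ for all $k \ge 0$, we obtain
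$$[G_{\mathcal{M}}:K] \ge [P:K'] \ge 2^{|\Omega|/2-2|\Omega|/11} \ge 2^{|\Omega|/4}. \qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:antichain}]
By Bertrand's postulate, there is a set $\mathcal{M}_{0}$ consisting of one prime from each interval $(2^{j},2^{j+1})$, $j \ge 4$. Put $n_{k}=2^{3^{k}}$. For $\xi \subset \{2,3,\ldots\}$, let $\mathcal{M}_{\xi}$ consist of $\mathcal{M}_{0}$ and all primes in the intervals $[n_{k},2n_{k}]$ with $k \in \xi$. Put $G_{\xi}=G_{\mathcal{M}_{\xi}}$. We let $\xi$ range over a family of continuum many infinite sets with pairwise finite intersections. All the $G_{\xi}$ are generated by the four elements $\alpha^{\pm 1},\beta^{\pm 1}$, so one alphabet $A$ is admissible for all of them.

For $k \in \xi$, the prime number theorem and Proposition \ref{prop:neumann} give
\begin{equation}\label{eqn:large}
\log \sys_{G_{\xi}}(2Cn_{k}) \ge c\,\frac{n_{k}^{2}}{\log n_{k}}
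\end{equation}
with a constant $c>0$. Now let $\eta \ne \xi$, and fix any constant $C'$. For large $k \notin \eta$ we have $32C'n_{k}<n_{k+1}$, and so
$$s_{\mathcal{M}_{\eta}}(32C'n_{k}) \le 128C'n_{k}+(2n_{k-1})^{2}=O(n_{k}).$$
Hence $\log \sys_{G_{\eta}}(C'n_{k})=O(n_{k}\log n_{k})$ for these $k$. Since $\xi \setminus \eta$ is infinite, \eqref{eqn:large} shows that $\sys_{G_{\xi}} \not\preceq \sys_{G_{\eta}}$. Part (1) follows from Theorem \ref{thm:embedding}.

By a theorem of Bou-Rabee and Cornulier \cite{BC}, every finitely generated linear group $H$ satisfies $\sys_{H}(n) \preceq e^{n}$. By \eqref{eqn:large}, no $G_{\xi}$ satisfies this bound. Part (2) follows in the same way.
\end{proof}

\begin{remark}
The two parts of Theorem \ref{thm:main} measure different things. For $G_{\xi}$, the simple subgroup containing $\kappa_{n}$ in part (1) has doubly exponential degree, governed by the growth of $G_{\xi}$. By \eqref{eqn:large}, for infinitely many $n$, every finite quotient detecting $\kappa_{n}$ contains a much larger alternating group. Corollary \ref{cor:antichain} depends on this difference, since all the $G_{\xi}$ have exponential growth. \qed
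\end{remark}

\end{document}
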